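\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Sn}{{\mathfrak S}_n}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Wb}{\overline{W}}
\newcommand{\lb}{\bar l}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
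\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\def\theenumi{\roman{enumi}}

\begin{document}

\title{Counting local fields of the $O(N)$ sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the solutions of the form factor axioms for the $S$ matrix of
the $O(N)$ sigma model, for every $N\ge3$. The solutions are filtered by
their growth at high energy. We prove that the associated graded space is
isomorphic, as an $O(N)$-module graded by left and right dimensions, to the
space of differential polynomials in a map to the sphere $S^{N-1}$ modulo
the equation of motion. No Ansatz is made about the form of the solutions.
We also show that every minimal form factor extends to a solution for all
particle numbers with the same growth.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

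In the form factor bootstrap \cite{KW,Sbk}, a massive integrable theory is
given by its $S$ matrix, and its local fields are the solutions of a system
of linear functional equations. The $S$ matrix is usually conjectured from
symmetry. A basic question is therefore whether the space of solutions
reproduces the field content which the theory is supposed to have at short
distances.

This question was first studied for scalar $S$ matrices \cite{CM,Kou}, and
then for the sine-Gordon and $SU(2)$-invariant Thirring models
\cite{Sm,BBS,N}. Jimbo, Miwa and Takeyama \cite{JMT} obtained the
characters of the unitary minimal series from the restricted sine-Gordon
model. They assume that all solutions are hypergeometric integrals, that
certain sufficient conditions for the vanishing of these integrals and their
residues are necessary, and that minimal form factors extend to all particle
numbers. (See \cite{JMMT} for later work on the last point.) The outcome is a
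truncated character, in which the two chiralities enter through $q$ and
$q^{-1}$. For the Lee--Yang model, Delfino and Niccoli \cite{DN} separated
the chiralities by means of the growth of the first non-zero form factor.

In these examples the expected answer comes from a conformal field theory.
In this paper we treat the $O(N)$ sigma model, where it comes from
geometry. The Lagrangian describes a map $\phi$ to the sphere $S^{N-1}$,
which at short distances looks like $N-1$ massless bosons. The $S$ matrix of
\cite{ZZ} describes $N$ massive particles, and neither the constraint
$\phi\cdot\phi=1$ nor the equation of motion is visible in it. Form factors
of particular fields have been constructed in \cite{Sbk,BN,BW} for $N=3,4$
and large $N$, and in \cite{BFK} for general $N$. To our knowledge the whole
space of solutions has not been determined for any $N\ge3$.

Let us state the result. A local field is a tower $f=(f_n)_{n\ge0}$ of
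functions of the rapidities $\beta_1,\dots,\beta_n$ which satisfies the
axioms of Section \ref{subsec:axioms} and lies in a finite dimensional
representation of $O(N)$. Its \emph{dimension} is the infimum of the numbers
$d\ge0$ such that, for each $n\ge1$,
\[
f_n=O\bigl((\cosh\beta_1+\cdots+\cosh\beta_n)^d\bigr)\qquad(\beta\in\R^n).
\]
Let $F[l,\lb]$ be the space of local fields of Lorentz spin $l-\lb$ and
dimension at most $l+\lb$. On the classical side, let
\begin{equation}\label{def:O}
\Oc=\C[\partial^i\bar\partial^j\phi^a\mid i,j\ge0,\ 1\le a\le N]\big/
\bigl\langle\phi\cdot\phi-1,\ \
\partial\bar\partial\phi+(\partial\phi\cdot\bar\partial\phi)\phi\bigr\rangle,
\end{equation}
where the brackets denote the differential ideal. We write
$\Oc=\oplus\,\Oc_{l,\lb}$ for the grading by the numbers of $\partial$ and
$\bar\partial$.

\begin{thm}\label{thm:main}
Let $N\ge3$. If a non-zero local field has spin $s$ and finite dimension
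$d$, then $(d\pm s)/2$ are non-negative integers. For all $l,\lb\in\Z_{\ge0}$
there is an isomorphism of $O(N)$-modules
\[
F[l,\lb]/F[l-1,\lb-1]\simeq\Oc_{l,\lb}.
\]
Every irreducible representation occurs here with finite multiplicity.
\end{thm}

For instance, the fields of dimension $0$ are the spherical harmonics on
$S^{N-1}$, each occurring once. Existence and uniqueness of the spin field,
the conserved current and the energy-momentum tensor are further special
cases (Corollary \ref{cor:low}). The proof also keeps track of the first $n$
for which $f_n\ne0$. If it is counted by $t^n$, and $(l,\lb)$ by
$q^l\bar q^{\lb}$, the character at $\mathsf g\in O(N)$ is
\begin{equation}\label{eq:char}
\frac{1-t^2}{\det(1-t\mathsf g)}\prod_{k=1}^\infty
\frac{(1-t^2q^k)(1-t^2\bar q^k)}
{\det(1-tq^k\mathsf g)\det(1-t\bar q^k\mathsf g)}.
\end{equation}
The variables $q$ and $\bar q$ are independent, and no truncation is needed.

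The proof does not use integral formulas. The quantized
Knizhnik--Zamolodchikov (qKZ) equation contained in the axioms has a
fundamental solution of polynomial growth. Dividing by it, we turn every form
factor into a vector-valued Laurent polynomial in $e^{\beta_j}$, whose Newton
polytope determines the dimension. For a minimal form factor, the coefficient
at a vertex $a$ must lie in the intersection $W(a)$ of $n-1$ subspaces, one
for each pair of neighboring particles.

As in \cite{JMT}, we then compare an estimate from above with one from below.
The main difficulty is the former. The physical value of the parameter in the
qKZ equation is resonant, and the dimension of $W(a)$ might jump there. We
exclude this by passing to the KZ equation and showing that its four-point
reductions are tridiagonal with positive off-diagonal entries. The estimate
from below comes from the arcs on the cone $y\cdot y=0$, by deformation in the
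parameter. Finally, we solve the residue axiom without increasing the growth.
This is possible because a pair of neighbors imposes no condition on $W(a)$
when their exponents differ by two or more.

As in the works quoted above, a local field means a solution of the axioms.
We do not discuss the convergence of the series for correlation functions.
Theorem \ref{thm:main} concerns graded $O(N)$-modules and says nothing about
operator products.

The paper is organized as follows. Section \ref{sec:ff} gives the axioms.
In Section \ref{sec:Laurent} we attach Laurent polynomials to form factors.
Minimal form factors are determined in Section \ref{sec:minimal}
(Theorem \ref{thm:min}) and extended to towers in Section \ref{sec:lift}
(Theorem \ref{thm:lift}). Theorem \ref{thm:main} is proved in Section
\ref{sec:sphere}. Appendix \ref{app:prod} contains the construction of the
fundamental solution.

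\section{Form factors of the $O(N)$ sigma model}\label{sec:ff}

\subsection{The bootstrap axioms}\label{subsec:axioms}
Let $V=\C^N$, with the standard bilinear form $x\cdot y$ and the standard
Hermitian norm, and let $\g=\mathfrak{so}_N$. Let $\cc\in V\otimes V$ be the
tensor dual to the form. Set $P(x\otimes y)=y\otimes x$ and
$K(x\otimes y)=(x\cdot y)\cc$. The projections onto the three irreducible
$O(N)$-submodules of $V\otimes V$ are
\[
\Pi_0=\tfrac12(1+P)-\tfrac1NK,\qquad\Pi_1=\tfrac12(1-P),\qquad\Pi_2=\tfrac1NK.
\]
For a parameter $h$ we put $\kappa=(N-2)h/2$ and
\begin{equation}\label{def:R}
R(u)=\Pi_0+\frac{u+h}{u-h}\Pi_1+\frac{(u+h)(u+\kappa)}{(u-h)(u-\kappa)}\Pi_2,
\qquad \check R(u)=PR(u).
\end{equation}
This is the $R$ matrix of \cite{ZZ}. It satisfies the Yang--Baxter equation
and $R(u)R(-u)=1$. For large $u$,
\[
R(u)=1+hB/u+O(u^{-2}),\qquad B=1-P+K=2\Pi_1+N\Pi_2.
\]
The physical value of $h$ is $h_*=1/(N-2)$, for which $\kappa=1/2$. At $h=h_*$
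the $S$ matrix is
\[
S(u)=\frac{\alpha(u)}{\alpha(-u)}R(u),\qquad
\alpha(u)=\frac{\Gamma(u+h)\Gamma(u+\frac12)}{\Gamma(u)\Gamma(u+h+\frac12)}.
\]
It is holomorphic and bounded for $0\le\Re u\le1/2$. It satisfies $PS(0)=-1$
and the crossing relation
\begin{equation}\label{crossing}
S_{13}(u)\,\cc_{12}=S_{23}(\tfrac12-u)\,\cc_{12}.
\end{equation}
Subscripts refer to tensor factors. We use the variables
\[
u_j=\frac{\beta_j}{2\pi i},\qquad u_{ij}=u_i-u_j,\qquad z_j=e^{\beta_j},\qquad
E=\sum_j(|z_j|+|z_j|^{-1}),
\]
and write $s_j$ for the transposition of $u_j$ and $u_{j+1}$. The physical
region is
\[
\Tc=\{u\in\C^n\mid\Re u_1\ge\cdots\ge\Re u_n\ge\Re u_1-1\}.
\]

An $n$-particle form factor is a $V^{\otimes n}$-valued function $f_n(u)$ with
the following analytic properties.
\begin{itemize}
\item[(a)] $f_n$ is meromorphic on $\C^n$.
\item[(b)] $\prod_{i<j}(u_{ij}-\frac12)\,f_n$ is holomorphic at every point of $\Tc$.
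\item[(c)] The function in (b) is $O(E^C)$ on $\Tc$, for some $C$ which may
depend on $n$.
\end{itemize}
The axioms are \cite{Sbk,BFK}
\begin{align*}
({\rm A1})\quad&f_n(u)=P_{j,j+1}S_{j,j+1}(u_{j,j+1})\,f_n(s_ju),\\
({\rm A2})\quad&f_n(u_1+1,u_2,\dots,u_n)=P_{12}P_{23}\cdots P_{n-1,n}\,
f_n(u_2,\dots,u_n,u_1),\\
({\rm A3})\quad&\res_{u_1=u_2+\frac12}f_n=
\bigl(1-S_{23}(u_{23})\cdots S_{2n}(u_{2n})\bigr)\,
\cc_{12}\otimes f_{n-2}(u_3,\dots,u_n).
\end{align*}
The usual constant in (A3) has been absorbed by rescaling the $f_n$. We say
that $f$ has spin $s$ if a common shift $\beta_j\to\beta_j+\Lambda$ multiplies
each $f_n$ by $e^{s\Lambda}$. A function $f_n$ with (a)--(c), (A1), (A2) is
called \emph{minimal} if the left hand side of (A3) vanishes. The first
non-zero member of a tower is minimal.

\subsection{Reduced form factors}
Let $\zeta(u)=b(u)b(1-u)$, where $b(u)=\prod_{k\ge0}\alpha(u+k)/\alpha(k+1)$.
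We have $\alpha(u)=1-h_*/2u+O(u^{-2})$ for $\Re u\ge0$. Hence the product
converges, $b(u)=\alpha(u)b(u+1)$, and
\[
\zeta(u)=\frac{\alpha(u)}{\alpha(-u)}\zeta(-u),\qquad\zeta(1-u)=\zeta(u).
\]
In the strip $0\le\Re u\le1$ the function $\zeta$ is holomorphic, its only
zeros are simple ones at $0$ and $1$, and $\zeta^{\pm1}$ grow at most like a
power of $|u|$. We write
\begin{equation}\label{def:g}
f_n=\frac{\prod_{i<j}\zeta(u_{ij})}{\Delta_+}\,g_n,\qquad
\Delta_+=\prod_{i<j}(z_i+z_j).
\end{equation}
Then (A1) and (A2) become, with $\check R_j=\check R_{j,j+1}(u_{j,j+1})$,
\begin{align}
&g(u)=\check R_j\,g(s_ju),\label{exch}\\
&g(u_1+1,u_2,\dots,u_n)=P_{12}\cdots P_{n-1,n}\,g(u_2,\dots,u_n,u_1).\label{cyc}
\end{align}
These equations make sense for any $h$. They express invariance under an
action of $\Sn\ltimes\Z^n$ on $V^{\otimes n}$-valued meromorphic functions.

\begin{dfn}
For $0<h\le h_*$, let $M_n$ be the space of entire solutions of
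\eqref{exch}, \eqref{cyc} which are $O(E^C)$ on $\Tc$ for some $C$. It is a
module over $\mathcal R_n=\C[z_1^{\pm1},\dots,z_n^{\pm1}]^{\Sn}$.
\end{dfn}

We write $X\lesssim Y$ if $X\le C(1+|u|)^CY$ on each set where $\Re u$ is
bounded. Several of our bounds on holomorphic functions are first obtained
outside a small neighborhood of finitely many families of hyperplanes
$u_{ij}\in c+\Z$. They then hold everywhere by the maximum principle on small
transversal circles. We use this without further comment.

\begin{lem}\label{lem:reduced}
\begin{enumerate}
\item Let $0<h\le h_*$. A meromorphic solution $g$ of \eqref{exch},
\eqref{cyc} which is holomorphic on $\Tc$ is entire. Each $u$ is equivalent
under $\Sn\ltimes\Z^n$ to a point $u'\in\Tc$ with $\|g(u)\|\le\|g(u')\|$.
\item Let $h=h_*$. The function $f_n$ satisfies {\rm(a)--(c), (A1), (A2)} if
and only if $g_n\in M_n$. It is minimal if and only if $g_n\in\Delta_+M_n$.
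\end{enumerate}
\end{lem}
\begin{proof}
(i) Put $u_{j+n}=u_j-1$ and use induction on the number of pairs $i<j$,
$1\le i\le n$, with $\Re u_i<\Re u_j$. If there is none, then $u\in\Tc$.
Otherwise we may assume by \eqref{cyc} that $\Re u_{j,j+1}<0$ for some $j<n$.
Then $\check R_j$ is holomorphic at $u$ and has norm at most $1$, and $s_ju$
has one such pair less than $u$. Now apply \eqref{exch}.

(ii) Since $PS(0)=-1$, the function $f_n$ vanishes on $u_j=u_{j+1}$. By (A1)
and (A2) it vanishes on $u_{ij}=0,1$ for all $i<j$. Hence $g_n$ is holomorphic
on $\Tc$, and $g_n\in M_n$ by (i). The converse is clear. If $f_n$ is minimal,
then $g_n$ vanishes on $u_{12}=1/2$, and by \eqref{exch} on $u_{ij}=1/2$ for
all $i<j$. These are the zeros of $\Delta_+$ in $\Tc$. By (i), $g_n$ vanishes
wherever $\Delta_+$ does.
\end{proof}

Thus the minimal form factors are $\prod_{i<j}\zeta(u_{ij})\,g$ with
$g\in M_n$. Clearly $M_0=\C$ and $M_1=V[z_1^{\pm1}]$. In the proofs of the next
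two sections we fix $n\ge2$.

\section{Laurent polynomials associated with form factors}\label{sec:Laurent}

\subsection{The fundamental solution}
The subgroup $\Z^n$ gives the qKZ equation $g(u')=U(u',u)g(u)$ for
$u'-u\in\Z^n$. Here $U(u'',u')U(u',u)=U(u'',u)$ and
\begin{equation}\label{def:U}
U(u+e_j,u)=R_{j-1,j}(u_{j-1,j}-1)\cdots R_{1j}(u_{1j}-1)\,
R_{nj}(u_{nj})\cdots R_{j+1,j}(u_{j+1,j}).
\end{equation}
If $m_1\le\cdots\le m_n$, then $U(u+m,u)$ is a product, in some order, of the
factors
\begin{equation}\label{factors}
R_{ik}(u_{ik}-r)\qquad(i<k,\ \ 1\le r\le m_k-m_i).
\end{equation}
For $m=(0,\dots,0,1,\dots,1)$ this is seen by moving the shifted variables to
the front and using \eqref{cyc}. The general case follows by composition. Set
\[
\rho=(1,2,\dots,n),\qquad
\Cc_c=\{u\mid\Re(u_{j+1}-u_j)>c\text{ for all }j\}.
\]
The following is a version in several variables of Birkhoff's canonical
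solution \cite{Bir}. It is proved in Appendix \ref{app:prod}. Resonant values
of $h$ are allowed.

\begin{prop}\label{prop:Psi}
There is a holomorphic function $\Psi$ on $\Cc_N\times\{|h|<2\}$ with values in
$GL(V^{\otimes n})$ such that
\[
\Psi(u')=U(u',u)\Psi(u),\qquad\Psi(2N\rho)=1,\qquad\Psi(u)^{\pm1}=O(|u|^C).
\]
For every $w\in\C^n$ we have $\Psi(k\rho+w)\Psi(k\rho)^{-1}\to1$ as the
integer $k$ tends to $\infty$.
\end{prop}

A periodic holomorphic function of polynomial growth is constant. Therefore
any matrix solution of polynomial growth on $\Cc_N$ is $\Psi$ times a constant
matrix. In particular $\Psi$ commutes with $O(N)$, depends only on the
$u_{ij}$, and equals $1$ at $h=0$. By \eqref{factors}, $\Psi^{\pm1}$ extend
meromorphically to all $u$, with poles only on the hyperplanes
\begin{equation}\label{poles}
u_k-u_i+r\in\{\pm h,\pm\kappa\}\qquad(i<k,\ r\in\Z_{\ge1}).
\end{equation}
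Away from them we have $\|\Psi^{\pm1}\|\lesssim1$. For $0\le h\le h_*$ there
are no poles in $\Cc_0$.

For $g\in M_n$ the function $v=\Psi^{-1}g$ is periodic and holomorphic on
$\Cc_N$. By Lemma \ref{lem:reduced} it is $O(E^C)$. Hence it is a Laurent
polynomial,
\[
v=\Psi^{-1}g=\sum_{a\in\Z^n}v_az^a.
\]
We denote by $\Newt(g)$ the convex hull of $\{a\mid v_a\ne0\}$, and call $v_a$
the coefficient of $g$ at $a$. The bounds on $\Psi^{\pm1}$ give
\begin{equation}\label{growth}
\|g\|\lesssim\max_{a\in\Newt(g)}|z^a|,\qquad
\lim_{\tau\to\infty}\frac1\tau\log\|g\|\Big|_{\beta=\beta^0+\tau t}
=\max_{a\in\Newt(g)}a\cdot t,
\end{equation}
for $t\in\R^n$ and generic $\beta^0\in\R^n$. For real rapidities $\check R_j$
is unitary, so $\|g\|$ is a symmetric function. It follows that $\Newt(g)$ is
$\Sn$-invariant. We call $a$ \emph{dominant} if $a_1\ge\cdots\ge a_n$.

Set $\delta=(n-1,\dots,1,0)$ and $\sigma_k(a)=a_1+\cdots+a_k$.

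\begin{lem}\label{lem:dim}
Let $f_n\ne0$ satisfy {\rm(a)--(c), (A1), (A2)} and have spin $s$. Put
\[
l(f_n)=\max\{\sigma_k(a-\delta)\mid a\in\Newt(g_n),\ 0\le k\le n\}.
\]
Then $s$ and $l(f_n)$ are integers, $l(f_n)\ge\max(0,s)$, and the infimum of
the $d\ge0$ such that $f_n=O(E^d)$ for real rapidities is $2l(f_n)-s$.
\end{lem}
\begin{proof}
Homogeneity means that $\sigma_n(a-\delta)=s$ on $\Newt(g_n)$. By symmetry we
may assume $\beta_1\ge\cdots\ge\beta_n$, where $\Delta_+$ is comparable to
$z^\delta$. By \eqref{growth}, the infimum is the maximum of $(a-\delta)\cdot t$
over $a\in\Newt(g_n)$ and $1\ge t_1\ge\cdots\ge t_n\ge-1$. At the vertices of
this simplex the values are $2\sigma_k(a-\delta)-s$.
\end{proof}

\subsection{Two-particle conditions}
Let $V_j^m\subset V^{\otimes n}$ be the image of $\sum_{c\le m}\Pi_c$ acting on
the factors $j,j+1$. Thus $V_j^{-1}=0$, and $V_j^m=V^{\otimes n}$ for $m\ge2$.
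Fixing $j$, we put $x=u_{j+1}-u_j$, $X=z_{j+1}/z_j$, $\kappa_0=h$,
$\kappa_1=\kappa$, and
\[
d_m=\prod_{0\le c\le m}(x-\kappa_c),\qquad
\hat d_m=\prod_{0\le c\le m}(X-e^{2\pi i\kappa_c})\qquad(m=-1,0,1).
\]

\begin{prop}\label{prop:W}
There are $O(N)$-submodules $W_j^0\subset W_j^1$ of $V^{\otimes n}$, analytic in
$h\in[0,h_*]$ and equal to $V_j^0\subset V_j^1$ at $h=0$, with the following
properties for $h>0$ and $m=0,1$.
\begin{enumerate}
\item If $u\in\Cc_0$ and $x=\kappa_m$, then $\Psi(u)W_j^m=V_j^m$.
\item If a covector $\xi$ annihilates $W_j^m$, then
$\xi\Psi^{-1}\check R_j/d_m$ is holomorphic on $\Cc_0$.
\end{enumerate}
\end{prop}
\begin{proof}
First let $h>0$ be small. Put $\rho'=\rho-e_{j+1}-\cdots-e_n$, and let $B'$ be
the sum of the $B_{ab}$ over the pairs $a<b$ other than $(j,j+1)$. The sum over
all pairs is an affine function of the Casimir operator of $V^{\otimes n}$.
Hence $B'$ commutes with the $\Pi_c$ in the factors $j,j+1$. By
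\eqref{factors} and Lemma \ref{lem:prod}, the limit
\[
\Xi(u)=\lim_{k\to\infty}U(u,u+k\rho')\,k^{-hB'}
\]
exists on the domain where $\Re u_{ab}<0$ for these pairs. It is holomorphic
and invertible there, with polynomial growth. Since $s_j\rho'=\rho'$, we have
\begin{equation}\label{XiR}
\Xi(u)\check R_j=\check R_j\,\Xi(s_ju).
\end{equation}
By \eqref{def:U}, $U(u+k\rho'+e_i,u+k\rho')$ differs by $O(1/k)$ from the
corresponding operator $U^{(2)}$ of the system of the two particles $j,j+1$.
As $U^{(2)}$ commutes with $B'$ and $h$ is small, we get
$U(u+e_i,u)\Xi(u)=\Xi(u+e_i)U^{(2)}$. Let $\psi(x)$ be the fundamental solution
for two particles. It is a linear combination of the $\Pi_c$. Then $\Xi\psi$
solves the qKZ equation, so $\Xi\psi=\Psi\Phi$ for a constant invertible
$\Phi$. We set $W_j^m=\Phi V_j^m$.

The eigenvalues of $\check R_j$ on the images of $\Pi_0,\Pi_1,\Pi_2$ are
\[
r_0=1,\qquad r_1=-\frac{x-h}{x+h},\qquad
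r_2=\frac{(x-h)(x-\kappa)}{(x+h)(x+\kappa)}.
\]
By \eqref{XiR}, $\Pi_c\Xi(u)\Pi_{c'}=(r_c/r_{c'})\Pi_c\Xi(s_ju)\Pi_{c'}$. For
$c>m\ge c'$ this vanishes at $x=\kappa_m$, which proves (i). Property (ii)
follows from
$\xi\Psi^{-1}\check R_j=\xi\Phi\,\psi^{-1}\check R_j\,\Xi(s_ju)^{-1}$, because
$d_m$ divides $r_c$ for $c>m$.

For general $h$, define $W_j^m$ by (i) at a point where $x=\kappa_m$ and the
other differences $u_{i+1}-u_i$ equal $1$. By \eqref{poles} this is analytic on
$[0,h_*]$. The inclusion $W_j^0\subset W_j^1$, property (i), and the vanishing
along $d_m=0$ required in (ii) are analytic identities. They hold for small
$h$, hence for all $h$.
\end{proof}

We put $W_j^{-1}=0$ and $W_j^m=V^{\otimes n}$ for $m\ge2$. For dominant
$a\in\Z^n$ define
\[
W(a)=\bigcap_{j=1}^{n-1}W_j^{a_j-a_{j+1}}.
\]

\begin{lem}\label{lem:vertex}
Let $g=\Psi v\in M_n$, and let $\xi$ annihilate $W_j^m$, where $m=-1,0,1$.
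\begin{enumerate}
\item $\xi v/\hat d_m$ is a Laurent polynomial.
\item If $h=h_*$, then $|\xi v/\hat d_m|\lesssim\|g(s_ju)\|$ for $x=1/2$ and
fixed $\Re u\in\Cc_0$.
\item If $a$ is a dominant vertex of $\Newt(g)$, then $v_a\in W(a)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\xi v/d_m=(\xi\Psi^{-1}\check R_j/d_m)\,g(s_ju)$, where the first
factor is holomorphic on $\Cc_0$ and of polynomial growth in $\Im u$. Since
$|h-\kappa|\le1/2$, the roots of $\hat d_1$ coincide only if those of $d_1$ do.
This gives (i). For $h=h_*$ the function $d_m/\hat d_m$ is regular at $x=1/2$,
which gives (ii).

The line $a+\R(e_j-e_{j+1})$ meets $\Newt(g)$ in a segment which is symmetric
under $s_j$ and has $a$ as an end point. So the part of $v$ supported on this
line has the form
\begin{equation}\label{line}
z^ap(X),\qquad p\text{ a polynomial},\quad\deg p\le a_j-a_{j+1},\quad p(0)=v_a.
\end{equation}
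Suppose $m=a_j-a_{j+1}\le1$. By (i), $\xi p$ is divisible by $\hat d_m$, which
has degree $m+1$. Hence $\xi p=0$, and $v_a\in W_j^m$.
\end{proof}

\section{The space of minimal form factors}\label{sec:minimal}

Throughout this section $0<h\le h_*$. We show that the conditions of Lemma
\ref{lem:vertex}\,(iii) are the only ones.

\subsection{Statement and reduction to two estimates}
Let $\Bc$ be the set of weights of $V$. It consists of
$\pm\epsilon_1,\dots,\pm\epsilon_{[N/2]}$, together with $0$ if $N$ is odd. We
order it by dominance. The only incomparable elements are
$\pm\epsilon_{N/2}$ for even $N$. Define the energy function
\[
H(\vep,\vep')=\begin{cases}
0&\text{if }\vep\le\vep'\text{ and }(\vep,\vep')\ne(0,0),\\
2&\text{if }(\vep,\vep')=(\epsilon_1,-\epsilon_1),\\
1&\text{otherwise.}
\end{cases}
\]
For a word $b\in\Bc^n$ put $H_j(b)=H(b_j,b_{j+1})$. For dominant $a$, let
$\nu(a)$ be the number of words with $H_j(b)\le a_j-a_{j+1}$ for all $j$.

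Take vector variables $y_k=(y_{k,\vep})_{\vep\in\Bc}$, $k\in\Z$, and set
\[
A=\C[y_k\mid k\in\Z]\big/(y_k\cdot y_k,\ y_{k+1}\cdot y_k\mid k\in\Z).
\]
Let $A_a$ be the span of the monomials $y_{a_1,b_1}\cdots y_{a_n,b_n}$.

\begin{lem}\label{lem:A}
We have $\dim A_a=\nu(a)$. If $y_k$ and $y_{-k}$ $(k\ge0)$ are given the
weights $tq^k$ and $t\bar q^k$, the character of $A$ is \eqref{eq:char}.
\end{lem}
\begin{proof}
Let $\hgt$ be a linear form with
$\hgt\epsilon_1>\cdots>\hgt\epsilon_{[N/2]}>0$. Compare monomials
$\prod y_{k,\vep}$ successively by
\begin{equation}\label{order}
\text{the degree},\qquad-\sum k^2,\qquad\sum k\hgt\vep,\qquad-\sum(\hgt\vep)^2,
\end{equation}
and then lexicographically. The leading monomial of $y_k\cdot y_k$ is
$y_{k,0}^2$ or $y_{k,\epsilon_{N/2}}y_{k,-\epsilon_{N/2}}$. That of
$y_{k+1}\cdot y_k$ is $y_{k+1,\epsilon_1}y_{k,-\epsilon_1}$. Since $N\ge3$,
these are pairwise coprime. Hence the relations form a Gr\"obner basis and a
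regular sequence. Arranging the letters with the same $k$ in increasing order,
we identify the standard monomials with the words counted by $\nu(a)$. The
Koszul resolution gives the character.
\end{proof}

\begin{thm}\label{thm:min}
\begin{enumerate}
\item For every dominant $a$ and $0\ne w\in W(a)$ there is $g_{a,w}\in M_n$
with Newton polytope $\conv(\Sn a)$ and coefficient $w$ at $a$.
\item $W(a)\simeq A_a$ as $O(N)$-modules.
\item $M_n$ is a free $\mathcal R_n$-module of rank $N^n$. It has a basis
$(g_b)_{b\in\Bc^n}$ whose matrix is invertible on $\Tc$, with inverse $O(E^C)$.
\end{enumerate}
\end{thm}

We deduce this from two propositions, which are proved in Sections
\ref{subsec:above} and \ref{subsec:below}. Given an ordered basis, we call the
label of the first non-zero coordinate of a vector its \emph{pivot}.

\begin{prop}\label{prop:above}
There are an ordered basis of $V^{\otimes n}$ labeled by $\Bc^n$ and a sequence
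$\Theta_i\in GL(V^{\otimes n})$ with the following property. For all $j,m$ the
limit $\Wb_j^m=\lim_i\Theta_iW_j^m$ exists, and the pivot $b$ of any non-zero
vector in it satisfies $H_j(b)\le m$. In particular $\dim W(a)\le\nu(a)$.
\end{prop}

\begin{prop}\label{prop:below}
Let $M_{n,k}$ consist of those $\Psi v\in M_n$ for which $v$ is a homogeneous
polynomial of degree $k$. Then $\dim M_{n,k}\ge\sum_a\nu(a)$, the sum being
over the dominant $a\in\Z_{\ge0}^n$ with $\sigma_n(a)=k$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:min}]
(i) Choose projections $\pi_a$ of $V^{\otimes n}$ onto $W(a)$. By Lemma
\ref{lem:vertex}\,(iii), the map
\[
M_{n,k}\to\bigoplus_aW(a),\qquad\Psi v\mapsto(\pi_av_a)_a
\]
is injective. The two propositions show that it is bijective and that
$\dim W(a)=\nu(a)$. By the same lemma, the preimage of $w\in W(a)$ has no
dominant vertex other than $a$, and its coefficient there is $w$.
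Multiplication by powers of $z_1\cdots z_n$ removes the restriction $a_n\ge0$.

(ii) At $h=0$ the space $W(a)=\bigcap V_j^{a_j-a_{j+1}}$ is the dual of $A_a$.
So $W(a)$ has dimension $\nu(a)$ for all $h\in[0,h_*]$, and varies continuously.
Its isomorphism class is therefore constant. Finally, all $O(N)$-modules in
question are self-dual.

(iii) Let $\Wb(a)=\bigcap\Wb_j^{a_j-a_{j+1}}$. We have
$\nu(a)=\dim W(a)\le\dim\Wb(a)\le\nu(a)$. Hence $\Theta_iW(a)\to\Wb(a)$, and
every word counted by $\nu(a)$ is a pivot in $\Wb(a)$. Define $a(b)$ by
$a_n=0$ and $a_j-a_{j+1}=H_j(b)$. Vectors in $\Wb(a(b))$ with pivot $b$ form a
basis of $V^{\otimes n}$. Approximating them, we obtain a basis
$w_b\in W(a(b))$. Put $g_b=g_{a(b),w_b}$.

We compute $J=\det(g_b)$ by counting degrees, in the spirit of \cite{N}. Let
$p_c$ be the number of words with $H_1(b)\ge c$, and set
\[
\gamma_\lambda(u)=\frac1{\Gamma(\lambda+u)\Gamma(\lambda+1-u)},\qquad
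J_0=\prod_{i<k}\gamma_h(u_{ik})^{p_1}\gamma_\kappa(u_{ik})^{p_2}.
\]
We have $\gamma_\lambda(1-u)=\gamma_\lambda(u)$ and
$\gamma_\lambda(u)/\gamma_\lambda(-u)=(\lambda+u)/(\lambda-u)$. Taking
determinants in \eqref{exch} and \eqref{cyc}, we see that $(J/J_0)^2$ is
invariant under $\Sn\ltimes\Z^n$. Since $J_0$ has no zeros on $\Tc$, this is a
holomorphic function of $z\in(\C^\times)^n$. Now
$\sum_ba(b)=(p_1+p_2)\delta$, and $|\gamma_\lambda(u)|$ behaves like
$e^{\pi|\Im u|}$ up to a power of $|u|$. So \eqref{growth} gives
\[
|J/J_0|^2\lesssim|z_1\cdots z_n|^{(p_1+p_2)(n-1)}\quad\text{on }\Tc.
\]
Therefore $(J/J_0)^2$ is a constant times a power of $z_1\cdots z_n$. The
constant is not zero, since $\det(\Psi^{-1}g_b)$ has the coefficient
$\det(w_b)$ at $\sum a(b)$. This proves the assertion on the inverse matrix.
For $g\in M_n$, the coefficients in $g=\sum c_bg_b$ are invariant, holomorphic
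on $\Tc$ and $O(E^C)$. Hence they lie in $\mathcal R_n$.
\end{proof}

\subsection{Estimate from above}\label{subsec:above}
Fix $j$ and $m\in\{0,1\}$. We follow $W_j^m$ through two limits, neither of
which depends on $j$ or $m$. The first leads to the KZ equation
\begin{equation}\label{KZ}
df=-h\sum_{a<b}B_{ab}\,d\log(u_b-u_a)\,f\qquad(u_1<\cdots<u_n\text{ real}).
\end{equation}
Its exponents along the wall $u_j=u_{j+1}$ are $0,-2h,-Nh$. Let $\Wc(u)$ be the
space of values at $u$ of the solutions which are $O((u_{j+1}-u_j)^{-2mh})$ at
this wall. By the local theory of regular singularities, $\Wc(u)$ tends to
$V_j^m$ at the wall, while the direction of any other solution approaches
$(V_j^m)^\perp$.

\begin{lem}\label{lem:scaling}
We have $\Psi(k\rho)W_j^m\to\Wc(\rho)$ as $k\to\infty$.
\end{lem}
\begin{proof}
For $0\le r\le k$, let $u^{(r)}$ be $k\rho$ with the $(j+1)$-th coordinate
replaced by $kj+\kappa_m+r$. Put $W^{(r)}=\Psi(u^{(r)})W_j^m$. By Proposition
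\ref{prop:W} and \eqref{def:U},
\[
W^{(0)}=V_j^m,\qquad
W^{(r)}=R_{j,j+1}(-\kappa_m-r)\bigl(1+O(1/k)\bigr)W^{(r-1)}.
\]
Write $W^{(r)}$ as the graph of an operator $V_j^m\to(V_j^m)^\perp$. The
eigenvalues of $R(-\kappa_m-r)$ are positive and decrease from $\Pi_0$ to
$\Pi_2$, so this factor does not increase the norm of the operator. As long as
the norm is at most $1$, the other factor increases it by $O(1/k)$. Thus for
small $\eta>0$ the space $W^{([\eta k])}$ is within $C\eta$ of $V_j^m$.

The remaining steps form an Euler scheme for \eqref{KZ} in the variable
$u_{j+1}/k$, and converge as $k\to\infty$. Hence any limit point of $W^{(k)}$,
transported by \eqref{KZ} to the distance $\eta$ from the wall, is within
$C\eta$ of $V_j^m$. It must therefore be $\Wc(\rho)$. By the last assertion of
Proposition \ref{prop:Psi}, we may replace $u^{(k)}$ with $k\rho$.
\end{proof}

Put $D_i=\sum_{a<b\le i}B_{ab}$. This is a decreasing affine function of the
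Casimir operator of the first $i$ factors, so the $D_i$ commute. The spaces
$\Wc(u)$ are $\g$-submodules, and are unchanged by translation and scaling of
$u$. We take $0<u_1<\cdots<u_n=1$ and use the coordinates $x_i=u_i/u_{i+1}$.
Equation \eqref{KZ} becomes
\begin{equation}\label{KZx}
df=-h\Bigl(\sum_{i=1}^{n-1}D_i\,d\log x_i
+\sum_{a<b}B_{ab}\,d\log(1-x_a\cdots x_{b-1})\Bigr)f.
\end{equation}
The wall is $x_j=1$. On the curve $x_i=0$ $(i\ne j)$, $x_j=e^{-t}$, the equation
in $x_j$ reads
\begin{equation}\label{four}
\frac{df}{dt}=h\Bigl(D_j-\frac{B}{e^t-1}\Bigr)f,\qquad B=B_{j,j+1}.
\end{equation}
Define
\[
\Wb_j^m=\lim_{t\to\infty}e^{tD_j}V_j^m,\qquad
\ell_i=\tr(D_i|\Wb_j^m),\qquad\mu=\tr(B|V_j^m).
\]
The space $\Wb_j^m$ is stable under all the $D_i$. We let the equations act on
$\wedge^rV^{\otimes n}$ with $r=\dim V_j^m$. Let $\omega_V$ and $\omega_W$ be
Pl\"ucker vectors of $V_j^m$ and $\Wb_j^m$. For complex $h$ with $\Re h>0$,
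there is a unique solution $\omega(t)\sim t^{-h\mu}\omega_V$ $(t\to0)$ of
\eqref{four}, because $\mu$ is the lowest eigenvalue of $B$ on $\wedge^r$ and
is simple.

The next lemma is the key step. The positivity of exterior powers of
tridiagonal systems used in it is classical \cite{Sch}.

\begin{lem}\label{lem:positive}
We have $e^{-h\ell_jt}\omega(t)\to c(h)\omega_W$ as $t\to\infty$, where $c(h)$
is holomorphic for $\Re h>0$. For real $h>0$ we have $c(h)\ne0$.
\end{lem}
\begin{proof}
Decompose $V^{\otimes n}$ orthogonally into copies of the multiplicity spaces
\begin{equation}\label{def:Mc}
\Mc=\Hom_\g(V_{\lambda'},V_\lambda\otimes V\otimes V),
\end{equation}
where $V_\lambda$ and $V_{\lambda'}$ are irreducible components of the first
$j-1$ and $j+1$ factors. Each $\Mc$ is stable under $D_j$ and the $\Pi_c$. The
$D_i$ with $i\ne j$ are scalars on it, and $\Pi_2$ has rank at most one. We have
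\[
2D_j=D_{j-1}+D_{j+1}+Z-B,\qquad Z=\sum_{i<j}(B_{ij}-B_{i,j+1}).
\]
The Hermitian operator $Z$ anticommutes with $P=P_{j,j+1}$.

Let $e$ span $\Pi_2\Mc$ if this is not zero. Otherwise let $e$ be any
eigenvector of $P$ in $\Mc$. Orthonormalize $e,Ze,Z^2e,\dots$ until the
sequence becomes dependent. In the resulting basis $Z$ is tridiagonal with
positive off-diagonal entries. The basis vectors are eigenvectors of $P$, and
all except possibly the first are killed by $\Pi_2$. So each lies in the image
of some $\Pi_c$. Repeat this in the orthogonal complement. We obtain a
decomposition into blocks, in each of which
\begin{itemize}
\item $B$ is diagonal and $V_j^m$ is a coordinate subspace,
\item $D_j$ is tridiagonal with positive off-diagonal entries.
\end{itemize}
Since $\omega$ is the wedge product of the solutions for the blocks, it is
enough to treat one block.

On the exterior power of a block, $\omega_V$ is a basis vector. The matrix
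$D_j$ is symmetric and irreducible, with non-negative off-diagonal entries. By
the Perron--Frobenius theorem its largest eigenvalue is simple and has a
strictly positive eigenvector $p$. Since $(p,\omega_V)>0$, we may take
$\omega_W=p$, and the eigenvalue is $\ell_j$. The coefficient matrix of
\eqref{four} is $hD_j+O(e^{-t})$. This gives the existence of the limit,
locally uniformly in $h$.

The function $\eta(t)=t^{h\mu}e^{Ct}\omega(t)$ is the solution of the Volterra
equation
\[
\eta(t)=\omega_V+\int_0^t\Bigl(\frac st\Bigr)^{h(B-\mu)}
\Bigl(C+hD_j+hB\Bigl(\frac1s-\frac1{e^s-1}\Bigr)\Bigr)\eta(s)\,ds.
\]
In particular it is holomorphic in $h$. For real $h>0$ and large $C$ the kernel
has non-negative entries. Hence $\omega(t)$ is a non-zero vector with
non-negative entries, and $\|\omega\|\le C'(p,\omega)$. It follows that
$\frac d{dt}\log(p,\omega)=h\ell_j+O(e^{-t})$, so $c(h)>0$.
\end{proof}

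\begin{lem}\label{lem:corner}
For $h>0$ we have $\Wc\to\Wb_j^m$ as $x_1,\dots,x_{n-1}\to+0$.
\end{lem}
\begin{proof}
Let $h$ vary in a small closed disc around the given value $h_1$. Write
$x'=(x_i)_{i\ne j}$. For $0<x_j\le1$ and $|x_i|<1$, the only singular terms of
\eqref{KZx} are $B\,d\log(1-x_j)$ and the $D_i\,d\log x_i$ with $i\ne j$.
Solving the equation in $x_j$ from $x_j=1$ as above, we see that $\Wc$ is
holomorphic in $(x',h)$, including $x_i=0$. Transport in $x'$ preserves the
growth at $x_j=1$, so $\Wc$ is a flat subbundle. The connection on
$\wedge^r\Wc$ has the residue $-h\tr(D_i|V_j^m)=-h\ell_i$ along $x_i=0$.
Therefore it has a flat section
\[
\Omega(x)=\prod_{i\ne j}x_i^{-h\ell_i}\cdot\Omega_0(x),
\]
where $\Omega_0$ is holomorphic in $(x',h)$ and equals $\omega(t)$ at $x'=0$.

If the disc is small and $h\ne h_1$, no two eigenvalues of any $hD_i$ on
$\wedge^r$ differ by a non-zero integer. The method of Frobenius then gives a
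fundamental solution $Y(x)\prod_ix_i^{-hD_i}$, where $Y$ is holomorphic for
$|x_i|<1$ and $h\ne h_1$, and $Y(0)=1$. Write
\[
\Omega(x)=Y(x)\prod_ix_i^{-hD_i}\,w(h).
\]
The monodromy around $x_i=0$ shows that $D_iw=\ell_iw$ for $i\ne j$. Setting
$x'=0$ and using Lemma \ref{lem:positive}, we see that $w-c(h)\omega_W$ involves
only eigenvalues of $D_j$ smaller than $\ell_j$. Hence
\[
\prod_{i=1}^{n-1}x_i^{h\ell_i}\cdot\Omega(x)\to c(h)\omega_W\qquad(x\to+0),
\]
uniformly for $h$ on the boundary of the disc. Both sides are holomorphic in
the whole disc. By the maximum principle the convergence holds at $h_1$, where
$c(h_1)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:above}]
Lemmas \ref{lem:scaling} and \ref{lem:corner} and a diagonal argument give
the $\Theta_i$. It remains to find the pivots of $\Wb_j^m$.

We use the following facts on crystals \cite{KN} (for $N=3,4$ they reduce to
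the case of $\mathfrak{sl}_2$). The set $\Bc$ is the crystal of $V$. The pairs
with $H=c$ form a subcrystal of $\Bc\otimes\Bc$, which is the crystal of the
image of $\Pi_c$. So each $H_j$ is constant on the connected components of
$\Bc^n$. The highest weight words are the sequences of increments of the chains
$0=\lambda^{(0)},\dots,\lambda^{(n)}$ with
$V_{\lambda^{(i)}}\subset V_{\lambda^{(i-1)}}\otimes V$.

Each chain determines a submodule $V_{\lambda^{(n)}}\subset V^{\otimes n}$.
Choose an orthonormal basis of each $V_\lambda$, labeled by its crystal. This
gives an orthonormal basis of $V^{\otimes n}$ labeled by $\Bc^n$. Order it so
that the sum of the Casimir eigenvalues of the $\lambda^{(i)}$ is weakly
increasing.

A copy of $\Mc$ is spanned by basis vectors which differ only in
$\lambda^{(j)}=\lambda+\vep=\lambda'-\vep'$. We label them by $(\vep,\vep')$.
On $\Mc$ the order refines the dominance order of $\vep$, and the eigenvalue of
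$D_j$ is weakly decreasing. Hence $\Wb_j^m$ and $V_j^m$ have the same pivots.
The pivots of $V_j^m\cap\Mc$ are the labels which do not occur as the
\emph{last} non-zero coordinate of a vector in $(V_j^m)^\perp\cap\Mc$.

Take such a vector, with last label $(\vep,\vep')$. It corresponds to a highest
weight vector in $V_\lambda\otimes\Im\sum_{c>m}\Pi_c$. Let $\chi\in V\otimes V$
be its component along the highest weight vector of $V_\lambda$. Let $x_\eta$
be the weight basis of $V$. The basis vector $(\eta,\eta')$ contributes to
$\chi$ a non-zero multiple of $x_\eta\otimes x_{\eta'}$, plus terms with lower
first letter. So $x_\vep\otimes x_{\vep'}$ occurs in $\chi$, and no term of
$\chi$ has first letter greater than $\vep$.

We claim that $H(\vep,\vep')>m$. If $m=1$, then $\chi$ is a multiple of
$\cc=\sum x_\eta\otimes x_{-\eta}$, and $\vep=\epsilon_1$. Let $m=0$, so that
$\chi+P\chi$ is a multiple of $\cc$. If it is zero, then
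$x_{\vep'}\otimes x_\vep$ also occurs in $\chi$ and $\vep\le\vep'$ is
impossible. If it is not zero, then $\vep'=-\vep$, and $0$ or one of
$\pm\epsilon_{N/2}$ occurs as a first letter. This excludes $\vep<-\vep$. The
claim follows.

By the tensor product rule for crystals, the number of labels in $\Mc$ with
$H>m$ equals $\dim((V_j^m)^\perp\cap\Mc)$. So all of them occur as last labels,
and the pivots satisfy $H\le m$.
\end{proof}

\subsection{Estimate from below}\label{subsec:below}
We produce elements of $M_n$ by means of the monodromy of a difference equation
in an auxiliary rapidity. The idea that such a monodromy deforms the action of
the loop algebra comes from \cite{TV,GTL}. We need it only to first order in
$h$.

Let $x_+\in V$ be a highest weight vector. Let $x\otimes z^r\in\g[z]$ act on
$V^{\otimes n}[z_1,\dots,z_n]$ by $\sum_jx^{(j)}z_j^r$. Denote by
$\mathcal Y=\oplus_k\mathcal Y_k$ the graded space generated from
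$x_+^{\otimes n}$ by $\g[z]$ and the symmetric polynomials.

\begin{lem}\label{lem:arc}
We have $\dim\mathcal Y_k\ge\sum_a\nu(a)$, with the sum as in Proposition
\ref{prop:below}.
\end{lem}
\begin{proof}
The cone $y\cdot y=0$ minus its vertex is an orbit of
$SO(N,\C)\times\C^\times$. Hence $\mathcal Y_k$ contains the degree $k$ part of
$y(z_1)\otimes\cdots\otimes y(z_n)$ for each series $y(z)=\sum_{r\ge0}y_rz^r$
with $y(z)\cdot y(z)=0$ and $y_0\ne0$.

Let $\mathcal J_k\subset V^{k+1}$ be the scheme
$y(z)\cdot y(z)\equiv0\bmod z^{k+1}$. It is smooth of codimension $k+1$ where
$y_0\ne0$, and such points extend to series as above. The locus $y_0=0$ has
codimension $N$ for $k=0,1$. For $k\ge2$ it is $\mathcal J_{k-2}\times V$, of
codimension $N+k-1$ by induction. In all cases this exceeds $k+1$. So
$\mathcal J_k$ is a reduced complete intersection in which $y_0\ne0$ is dense.
(This is a simple case of \cite{Mus}.)

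It follows that $\dim\mathcal Y_k$ is at least the dimension of the part of
$\C[\mathcal J_k]$ of degree $n$ and weight $k$. This is the coefficient of
$t^nq^k$ in $\prod_{r\ge0}(1-t^2q^r)(1-tq^r)^{-N}$, which equals $\sum\nu(a)$ by
Lemma \ref{lem:A}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:below}]
First let $h$ be small. Add a tensor factor with label $0$, and put
\[
T(w)=R_{n0}(u_n-w)\cdots R_{10}(u_1-w),\qquad B_0=\sum_jB_{j0}.
\]
By Lemma \ref{lem:prod}, the limit
\[
L(w)=\lim_{p\to\infty}p^{hB_0}\,T(w+p)T(w+p-1)\cdots T(w-p)\,p^{-hB_0}
\]
exists for $\Im w<\min_j\Im u_j-\frac12$, and is holomorphic in $w,u,h$. It is
unchanged if a bounded number of factors $R$ are added or removed at the two
ends. Hence $L(w+1)=L(w)$, and multiplication by $L$ preserves \eqref{cyc}. By
the Yang--Baxter equation it preserves \eqref{exch}.

For $r\ge1$ set $L_r=\int_w^{w+1}L(w')e^{2\pi irw'}dw'$. This does not depend
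on $w$. It is entire in $u$ and homogeneous of degree $r$ under a common shift
of the rapidities. Taking $\Im w=\min_j\Im u_j-1$, we find
$\|L_r\|\lesssim\max_j|z_j|^r$. By \eqref{growth}, the matrix elements of $L_r$
in the factor $0$ map $M_{n,k}$ to $M_{n,k+r}$. Moreover
\[
L(w)=1+h\sum_jB_{j0}\,\pi\cot\pi(u_j-w)+O(h^2),
\]
so that for $x\in\g$
\[
\frac1{4\pi ih}\tr_0(x^{(0)}L_r)=\sum_jx^{(j)}z_j^r+O(h).
\]
The constant $x_+^{\otimes n}$ lies in $M_{n,0}$, and $\oplus_kM_{n,k}$ is
stable under $\g$ and the symmetric polynomials. Thus every element of
$\mathcal Y_k$ is a limit of elements of $M_{n,k}$ as $h\to0$. By Lemma
\ref{lem:arc}, the proposition holds for small $h>0$.

For a homogeneous polynomial $v$ of degree $k$, we have $\Psi v\in M_{n,k}$ if
and only if $\Psi v$ satisfies \eqref{exch} and has no poles on the hyperplanes
\eqref{poles}. Indeed, \eqref{cyc} follows from \eqref{exch} and the qKZ
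equation. Taking Taylor and Laurent coefficients, we write these conditions as
countably many linear equations on $v$, with coefficients meromorphic in
$|h|<2$. Outside a countable set of $h$, their rank equals the rank over the
field of meromorphic functions. So the solution space over this field has
dimension at least $\sum\nu(a)$. Given $h_1\in(0,h_*]$, choose a basis $v(h)$
of it which is holomorphic and linearly independent at $h_1$. Near $h_1$ the
functions $\Psi v(h)$ are holomorphic in $(u,h)$. Their values at $h_1$ are
independent elements of $M_{n,k}$.
\end{proof}

\section{Extension to towers}\label{sec:lift}

From now on $h=h_*$. The aim of this section is the following theorem.

\begin{thm}\label{thm:lift}
Let $f_p\ne0$ be a minimal $p$-particle form factor of spin $s$. It is the first
non-zero member of a tower $(f_n)$ of spin $s$ which satisfies all the axioms,
and for which $l(f_n)\le l(f_p)$ whenever $f_n\ne0$.
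\end{thm}

We first solve (A3) with no control of the growth. We then correct the
solution by minimal form factors.

\subsection{The residue equation}
\begin{lem}\label{lem:interp}
Let $r(y;z_3,\dots,z_n)$ be a Laurent polynomial, even in $y$ and symmetric in
the $z_k$. If $n\ge4$, assume that $r(y;y',-y',z_5,\dots,z_n)$ is symmetric in
$y,y'$. Then $r=p(y,-y,z_3,\dots,z_n)$ for some $p\in\mathcal R_n$.
\end{lem}
\begin{proof}
Consider the hypersurface $\Delta_+=0$ in the smooth affine variety
$(\C^\times)^n/\Sn$. It is Cohen--Macaulay, so it is enough to show that $r$
defines a regular function on it outside codimension two. Where
$z_1=-z_2$ is the only opposite pair, this is clear. Two strata of codimension
one remain.

At a generic point of $z_1=z_3=-z_2$, the local equation is
$z_2^2+(z_1+z_3)z_2+z_1z_3=0$. The hypersurface is smooth, and $y=-z_2$ and the
remaining variable $(z_1+z_3)+z_2$ are regular on it. At a generic point of
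$z_1=-z_2$, $z_3=-z_4$, there are two transversal smooth branches. By
assumption the two functions defined by $r$ agree on their intersection.
\end{proof}

\begin{prop}\label{prop:residue}
Let $f_{n-2}$ satisfy {\rm(a)--(c), (A1), (A2)}, and also {\rm(A3)} with some
$f_{n-4}$ if $n\ge4$. Then there is $f_n$ satisfying {\rm(a)--(c)} and
{\rm(A1)--(A3)}. For any such $f_n$ we have, on $z_i=-z_j=y$,
\begin{equation}\label{resbound}
\|g_n\|\lesssim|y|\prod_{k\ne i,j}\max(|y|,|z_k|)^2\cdot
\max_{a\in\Newt(g_{n-2})}|(z')^a|,
\end{equation}
where $z'=(z_k)_{k\ne i,j}$.
\end{prop}
\begin{proof}
We let each tensor factor travel with its variable, write $S_{ik}$ for
$S_{ik}(u_{ik})$, and denote a shift of $u_k$ by $1$ by $k^+$. The first two
axioms become
\[
f(\dots,i,k,\dots)=S_{ik}f(\dots,k,i,\dots),\qquad f(k^+,\dots)=f(\dots,k).
\]
We work on the hyperplane $u_{12}=1/2$, and put $y=z_1$. By \eqref{crossing},
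\begin{equation}\label{transparent}
S_{2k}S_{1k}\,\cc_{12}=\cc_{12},\qquad S_{k1}S_{k2}\,\cc_{12}=\cc_{12}.
\end{equation}
Let $f_b=\prod\zeta(u_{ik})\,g_b$, with $g_b$ as in Theorem \ref{thm:min}. We
look for $f_n=\Delta_+^{-1}\sum p_bf_b$ with $p_b\in\mathcal R_n$. Put
\[
Y=\cc_{12}f_{n-2}(3,\dots,n),\qquad
\Delta'=\frac{\partial\Delta_+}{\partial u_1}
=2\pi i\,y\prod_{k\ge3}(z_k^2-y^2)\,\Delta_+(z'),
\]
and define meromorphic functions $r_b^+$ on the hyperplane by
$\sum r_b^+f_b=\Delta'Y$.

\emph{Step 1: the $r^+_b$ are Laurent polynomials.}
Both the $f_b$ and $Y$ satisfy the exchange relations among $3,\dots,n$. Both
are invariant under the shift of all the $u_k$ by $1$. By \eqref{transparent},
both satisfy
\[
f(1,2,3^+,4,\dots,n)=S_{23^+}S_{13^+}f(1,2,4,\dots,n,3).
\]
Hence $r_b^+$ is a function of $y$ and $z'$, symmetric in $z'$. It suffices to
study it where $\Re u_1\ge\Re u_3\ge\cdots\ge\Re u_n\ge\Re u_1-1$. For a suitable
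$k\ge2$ the point $(u_1,u_3,\dots,u_k,u_2,u_{k+1},\dots,u_n)$ then lies in $\Tc$.
At this point
\begin{equation}\label{rplus}
\sum_br_b^+g_b=\frac{2\pi i\,y}{\zeta(\frac12)}
\prod_{a=3}^n\frac{z_a^2-y^2}{\zeta(u_{1a})\zeta(\pm u_{a2})}\cdot
S_{k2}\cdots S_{32}\,\cc_{12}\,g_{n-2}(3,\dots,n),
\end{equation}
with the sign $+$ for $a\le k$ and $-$ for $a>k$. The arguments of the $S$
matrices have real parts in $[0,1/2]$. The zeros of the denominator are
canceled by the numerator. So the right hand side is holomorphic and $O(E^C)$.
The claim follows from Theorem \ref{thm:min}\,(iii).

\emph{Step 2: the second term of {\rm(A3)}.}
We have $f_b(1,2,\dots)=S_{23}\cdots S_{2n}f_b(2^+,1,\dots)$. The point
$(u_2+1,u_1,\dots)$ lies on the same hyperplane, with $y$ replaced by $-y$.
Since $\Delta'$ is odd in $y$,
\[
\sum_br_b^+(-y;z')f_b=-\Delta'\,S_{23}\cdots S_{2n}Y.
\]
Thus (A3) says that $p_b(y,-y,z')$ equals $r_b=r_b^+(y;z')+r_b^+(-y;z')$.

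\emph{Step 3: double residues.}
Let $n\ge4$ and $u_{12}=u_{34}=1/2$. Put $T_k=S_{k5}\cdots S_{kn}$ and
$\chi=\cc_{12}\cc_{34}f_{n-4}$. By \eqref{transparent}, the residue at
$u_{34}=1/2$ of the right hand side of (A3) is
\[
Q(1,2,3,4)=(1-S_{23}S_{24}T_2)(1-T_4)\chi
=(1-T_2-T_4+S_{23}S_{24}T_2T_4)\chi.
\]
Also $f_b(1,2,3,4,\dots)=\Sigma f_b(3,4,1,2,\dots)$, where
\[
\Sigma=S_{23}S_{24}S_{13}S_{14}=S_{23}S_{13}S_{24}S_{14}.
\]
So the symmetry of $r_b$ required in Lemma \ref{lem:interp} amounts to
$\Sigma Q(3,4,1,2)=Q(1,2,3,4)$. By \eqref{transparent}, $\Sigma$ fixes every
vector which has $\cc_{12}$ or $\cc_{34}$ as a factor. This settles the first
three terms. For the last one, \eqref{crossing} gives $S_{13}\chi=S_{24}\chi$,
and the Yang--Baxter equation gives
\[
\Sigma S_{41}S_{42}T_4T_2\chi=S_{23}T_4T_2S_{13}\chi
=S_{23}T_4T_2S_{24}\chi=S_{23}S_{24}T_2T_4\chi.
\]
Lemma \ref{lem:interp} now provides the $p_b$.

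\emph{Step 4: the bound.}
By Lemma \ref{lem:reduced}\,(i) it is enough to consider $u\in\Tc$ with
$u_{ij}=1/2$. There $g_n=\sum r_b^+(z_i;z')g_b+\sum r_b^+(z_j;z')g_b$. Use
\eqref{cyc} to bring $i$ to the first position in the first sum, and $j$ in the
second. Each sum is then given by \eqref{rplus}, and \eqref{resbound} follows
from \eqref{growth}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}
Put $l=l(f_p)$, and set $f_n=0$ if $n<p$ or $n-p$ is odd. Suppose that $f_{n-2}$
has been constructed. Take $f_n$ from Proposition \ref{prop:residue} and replace
it by its component of spin $s$. Write $g_n=\Psi v$.

Suppose that $l(f_n)>l$. Then $\Newt(g_n)$ has a dominant vertex $a+\delta$ such
that $\sigma_k(a)>l$ for some $k$. Here $0<k<n$, because $l\ge\max(0,s)$. We
claim that
\begin{equation}\label{claim}
a\text{ is dominant and }v_{a+\delta}\in W(a).
\end{equation}

Fix $j$ and put $m=a_j-a_{j+1}$, so that $m\ge-1$. It is enough to show that
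$v_{a+\delta}\in W_j^m$ when $m\le1$; for $m=-1$ this is a contradiction. If
$\sigma_k(a)>l$ only for $k=j$, then $a_j\ge1$ and $a_{j+1}\le-1$, so that
$m\ge2$. We may therefore choose $k\ne j$.

Let $\xi$ annihilate $W_j^m$. Restrict the Laurent polynomial $\xi v/\hat d_m$
to $z_{j+1}=-z_j$, and multiply $z_1,\dots,z_k$ by $e^\tau$. This preserves the
restriction because $k\ne j$. We apply Lemma \ref{lem:vertex}\,(ii) and
\eqref{resbound}, and use $l(f_{n-2})\le l$. Let $\delta'=(n-3,\dots,0)$. The
rate of exponential growth as $\tau\to\infty$ is at most
\[
2k+\sigma_k(\delta')+l\quad(k<j),\qquad
2n-3+\sigma_{k-2}(\delta')+l\quad(k>j).
\]
Both numbers equal $\sigma_k(\delta)+l$, which is less than $\sigma_k(a+\delta)$.

As in \eqref{line}, the part of $v$ on the line through $a+\delta$ in the
direction $e_j-e_{j+1}$ is $z^{a+\delta}\tilde p(X)$, with
$\deg\tilde p\le m+1$. Upon restriction, each such line gives one monomial, and
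different lines give different monomials. By the growth estimate the monomial
from our line is absent. So $\xi\tilde p/\hat d_m$ vanishes at $X=-1$. Thus
$\xi\tilde p$ is divisible by $(1+X)\hat d_m$, which has degree $m+2$. Hence
$\xi\tilde p=0$, and \eqref{claim} is proved.

Let $w=v_{a+\delta}$. The function $\Delta_+g_{a,w}$ has Newton polytope
$\conv(\Sn(a+\delta))$ and coefficient $w$ at $a+\delta$. Subtracting it from
$g_n$ changes neither the residue nor the spin. It strictly decreases the set
of lattice points of $\Newt(g_n)$. After finitely many steps we have
$l(f_n)\le l$ or $f_n=0$.\qed

\section{Differential polynomials on the sphere}\label{sec:sphere}

Let $A_{l,\lb}$ be the sum of the $A_a$ over all $n\ge0$ and all dominant
$a\in\Z^n$ with $\sum_j\max(a_j,0)=l$ and $\sum_j\max(-a_j,0)=\lb$.

\begin{prop}\label{prop:O}
We have $\Oc_{l,\lb}\simeq A_{l,\lb}$ as $O(N)$-modules. The multiplicity of an
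irreducible module $\tau$ in it is the dimension of the part of bidegree
$(l,\lb)$ of
\begin{equation}\label{Fock}
\Hom_{O(N-1)}\Bigl(\tau,\ \Sym\bigoplus_{k\ge1}
\bigl(q^k\C^{N-1}\oplus\bar q^k\C^{N-1}\bigr)\Bigr).
\end{equation}
In particular it is finite.
\end{prop}
\begin{proof}
Put $y_k=\partial^k\phi/k!$ and $y_{-k}=\bar\partial^k\phi/k!$ for $k\ge0$. They
generate $\Oc$ and satisfy
\begin{equation}\label{rel}
y_0\cdot y_0=1,\qquad\sum_{i=0}^ky_i\cdot y_{k-i}=0,\qquad
\sum_{i=0}^ky_{-i}\cdot y_{i-k}=0\qquad(k\ge1).
\end{equation}
There are no further relations. Indeed, over any commutative $\C$-algebra the
equation of motion has a unique formal solution with given $y_k$. The series
$e=\phi\cdot\phi-1$ satisfies
$\partial\bar\partial e=-2(\partial\phi\cdot\bar\partial\phi)e$. Under
\eqref{rel} it vanishes on both coordinate axes, hence identically.

The relations \eqref{rel} have the same leading monomials as those of $A$, so
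they form a Gr\"obner basis. The first two quantities in \eqref{order} define
an $O(N)$-invariant filtration, for which the initial forms of \eqref{rel} are
multiples of the relations of $A$. Hence the associated graded algebra of $\Oc$
is $A$.

For fixed $y_0$, the relations \eqref{rel} determine the components of the
other $y_k$ along $y_0$, and leave the tangential components free. Frobenius
reciprocity gives \eqref{Fock}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Lemma \ref{lem:dim}. The same lemma shows that
$F[l,\lb]$ consists of the local fields of spin $l-\lb$ with $l(f_n)\le l$ for
all $n$.

Let $M_n[l,\lb]$ be the space of minimal form factors
$f_n=\prod\zeta(u_{ij})\,g$ with these two properties. Since $g_n=\Delta_+g$,
the conditions mean that each dominant vertex $a$ of $\Newt(g)$ satisfies
\[
\sigma_n(a)=l-\lb,\qquad\max_k\sigma_k(a)=\sum_j\max(a_j,0)\le l.
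\]
Order these $a$ lexicographically, and filter $M_n[l,\lb]$ by the largest
vertex. Taking the coefficient at this vertex commutes with $O(N)$. By Lemma
\ref{lem:vertex} and Theorem \ref{thm:min},
\[
M_n[l,\lb]\simeq\bigoplus_aW(a)\simeq\bigoplus_aA_a,\qquad
\bigoplus_nM_n[l,\lb]\simeq\bigoplus_{i\ge0}A_{l-i,\lb-i}.
\]

Fix an irreducible module $\tau$. By Proposition \ref{prop:O} it occurs in
$M_n[l,\lb]$ for only finitely many $n$. Filter the $\tau$-isotypic part of
$F[l,\lb]$ by the first $n$ with $f_n\ne0$. The $n$-th quotient embeds in the
$\tau$-isotypic part of $M_n[l,\lb]$. The embedding is onto by Theorem
\ref{thm:lift}, followed by the isotypic projection. Therefore
\[
F[l,\lb]\simeq\bigoplus_{i\ge0}\Oc_{l-i,\lb-i}.
\]
The multiplicities are finite, so the theorem follows. Keeping track of $n$ and
using Lemma \ref{lem:A}, we obtain \eqref{eq:char}.
\end{proof}

On form factors, let $\partial$ and $\bar\partial$ denote multiplication by
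$\sum z_j$ and $\sum z_j^{-1}$. They map $F[l,\lb]$ to $F[l+1,\lb]$ and
$F[l,\lb+1]$, and kill only the multiples of the identity field. For small
dimensions the theorem gives the following.

\begin{cor}\label{cor:low}
\begin{enumerate}
\item The fields of spin $0$ and dimension less than $2$ consist of one
symmetric traceless multiplet of each rank $k\ge0$. They have dimension $0$.
\item Each of $F[1,0]$ and $F[0,1]$ contains exactly one multiplet $\wedge^2V$.
Suitably normalized, these satisfy $\bar\partial J+\partial\bar J=0$.
\item The $O(N)$-invariant fields of definite spin and dimension at most $2$
span a space with basis $1,T,\bar T,\Theta$. The last three have dimension $2$
and spins $2,-2,0$. Suitably normalized, they satisfy
$\bar\partial T=\partial\Theta$ and $\partial\bar T=\bar\partial\Theta$.
\end{enumerate}
\end{cor}
\begin{proof}
The multiplicities are read off from \eqref{Fock}. The same formula shows that
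$\wedge^2V$ occurs once in $F[1,1]$, and that the trivial module occurs once in
each of $F[2,1]$ and $F[1,2]$. This gives the conservation laws.
\end{proof}

\appendix

\section{Infinite products}\label{app:prod}

\begin{lem}\label{lem:prod}
Let $G$ be a Hermitian matrix with $|h|\,\|G\|\le1/4$, and let $r\ge1$. Suppose
that $T_k=1-hG/k+O(rk^{-2})$ for $k\ge r$. Then $X_k=k^{hG}T_k\cdots T_1$
converges. The limit is $X_{k_0}$, for some $k_0=O(r^2)$, multiplied by a matrix
which is bounded together with its inverse, uniformly in $r$. The same holds
for products in the opposite order.
\end{lem}
\begin{proof}
We have $k^{hG}T_k(k-1)^{-hG}=1+O(rk^{-3/2})$. The sum of the errors over
$k\ge Cr^2$ is small if $C$ is large.
\end{proof}

In the text we apply this with $r=O(1+|u|)$. The finite products $X_{k_0}$ are
then bounded by a power of $r$, since $R(u)^{\pm1}=1+O(1/(1+|u|))$ away from the
poles.

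\begin{proof}[Proof of Proposition \ref{prop:Psi}]
The matrices $U(k\rho+w+e_j,k\rho+w)$ have expansions in $1/k$ with constant
term $1$ and coefficients polynomial in $w$ and $h$. There is a unique formal
series $Q(w,k)$ of the same kind such that $Q(0,k)=1$ and
\begin{equation}\label{Q1}
Q(w+e_j,k)=U(k\rho+w+e_j,k\rho+w)\,Q(w,k).
\end{equation}
Indeed, at each order one has to find a polynomial with prescribed polynomial
differences, and these are compatible by the cocycle property of $U$. For
$w\in\Z^n$, the series $Q(w,k)$ is the expansion of $U(k\rho+w,k\rho)$.
Polynomial identities can be checked on $\Z^n$, so for all $w$
\begin{equation}\label{Q2}
Q(w,k+1)\,U((k+1)\rho,k\rho)=U(w+(k+1)\rho,w+k\rho)\,Q(w,k).
\end{equation}
Let $Q_L$ be the truncation of $Q$ at the order $k^{-L}$. By Cauchy's estimate
in the variable $1/k$, it satisfies \eqref{Q1} and \eqref{Q2} up to
$O((1+|w|)^Ck^{-L-1})$ for $k\ge C(1+|w|)$. Here $C$ depends on $L$. For
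$w\in\Cc_N$ put
\[
\Psi_k(w)=U(w,w+k\rho)\,Q_L(w,k)\,U(k\rho,2N\rho).
\]
By \eqref{factors}, the two outer factors and their inverses are $O(k^{C_0})$,
uniformly for $w\in\Cc_N$ and $|h|<2$. The exponent $C_0$ does not depend on
$L$. There is $k_0$, bounded by a polynomial in $|w|$, such that for $k\ge k_0$
the above estimates hold and $\|Q_L-1\|\le1/2$. For such $k$ we have
$\Psi_k^{\pm1}=O(k^{2C_0})$, and \eqref{Q2} gives
\[
\Psi_{k+1}-\Psi_k=O(|w|^Ck^{2C_0-L-1}),\qquad
\Psi_{k+1}^{-1}-\Psi_k^{-1}=O(|w|^Ck^{6C_0-L-1}).
\]
Take $L>6C_0$. Then $\Psi_k^{\pm1}$ converge locally uniformly to mutually
inverse holomorphic functions $\Psi^{\pm1}$ of polynomial growth. The qKZ
equation follows from \eqref{Q1}. The value of $Q$ at $w=2N\rho$ gives
$\Psi(2N\rho)=1$. Finally, for fixed $w\in\Cc_N$,
\[
\Psi(k\rho+w)\Psi(k\rho)^{-1}=Q_L(w,k)+O(k^{4C_0-L})\to1.
\]
The case of general $w$ follows by adding a multiple of $\rho$, since
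$U((k+1)\rho,k\rho)\to1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS}
O.~Babelon, D.~Bernard and F.~Smirnov,
Null-vectors in integrable field theory,
{\em Commun. Math. Phys.} {\bf 186} (1997), 601--648.

\bibitem{BFK}
H.~Babujian, A.~Foerster and M.~Karowski,
Exact form factors of the $O(N)$ $\sigma$-model,
{\em JHEP} {\bf 11} (2013), 089.

\bibitem{BN}
J.~Balog and M.~Niedermaier,
Off-shell dynamics of the $O(3)$ nonlinear sigma-model: beyond Monte-Carlo and
perturbation theory, hep-th/9612039.

\bibitem{BW}
J.~Balog and P.~Weisz,
Construction and clustering properties of the 2-d non-linear $\sigma$-model
form factors: $O(3)$, $O(4)$, large $n$ examples, hep-th/0701202.

\bibitem{Bir}
G.~D.~Birkhoff,
General theory of linear difference equations,
{\em Trans. Amer. Math. Soc.} {\bf 12} (1911), 243--284.

\bibitem{CM}
J.~Cardy and G.~Mussardo,
Form factors of descendent operators in perturbed conformal field theories,
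{\em Nucl. Phys.} {\bf B340} (1990), 387--402.

\bibitem{DN}
G.~Delfino and G.~Niccoli,
Isomorphism of critical and off-critical operator spaces in two-dimensional
quantum field theory, arXiv:0712.2165.

\bibitem{GTL}
S.~Gautam and V.~Toledano Laredo,
Yangians, quantum loop algebras, and abelian difference equations,
{\em J. Amer. Math. Soc.} {\bf 29} (2016), 775--824.

\bibitem{JMMT}
M.~Jimbo, T.~Miwa, E.~Mukhin and Y.~Takeyama,
Form factors and action of $U_{\sqrt{-1}}(\widetilde{\mathfrak{sl}}_2)$ on
$\infty$-cycles,
{\em Commun. Math. Phys.} {\bf 245} (2004), 551--576.

\bibitem{JMT}
M.~Jimbo, T.~Miwa and Y.~Takeyama,
Counting minimal form factors of the restricted sine-Gordon model,
math-ph/0303059.

\bibitem{KW}
M.~Karowski and P.~Weisz,
Exact form factors in $(1+1)$-dimensional field theoretic models with soliton
behaviour, {\em Nucl. Phys.} {\bf B139} (1978), 455--476.

\bibitem{KN}
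M.~Kashiwara and T.~Nakashima,
Crystal graphs for representations of the $q$-analogue of classical Lie
algebras, {\em J. Algebra} {\bf 165} (1994), 295--345.

\bibitem{Kou}
A.~Koubek,
The space of local operators in perturbed conformal field theories,
{\em Nucl. Phys.} {\bf B435} (1995), 703--734.

\bibitem{Mus}
M.~Musta\c t\u a,
Jet schemes of locally complete intersection canonical singularities,
{\em Invent. Math.} {\bf 145} (2001), 397--424.

\bibitem{N}
A.~Nakayashiki,
Residues of $q$-hypergeometric integrals and characters of affine Lie algebras,
math.QA/0210168.

\bibitem{Sch}
B.~Schwarz,
Totally positive differential systems,
{\em Pacific J. Math.} {\bf 32} (1970), 203--229.

\bibitem{Sbk}
F.~Smirnov,
{\em Form factors in completely integrable models of quantum field theory},
World Scientific, Singapore, 1992.

\bibitem{Sm}
F.~Smirnov,
Counting the local fields in SG theory,
{\em Nucl. Phys.} {\bf B453} (1995), 807--824.

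\bibitem{TV}
V.~Tarasov and A.~Varchenko,
Geometry of $q$-hypergeometric functions as a bridge between Yangians and
quantum affine algebras,
{\em Invent. Math.} {\bf 128} (1997), 501--588.

\bibitem{ZZ}
A.~B.~Zamolodchikov and Al.~B.~Zamolodchikov,
Relativistic factorized $S$-matrix in two dimensions having $O(N)$ isotopic
symmetry, {\em Nucl. Phys.} {\bf B133} (1978), 525--535.

\end{thebibliography}
\end{document}
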